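\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\hD}{\widehat{\Delta}}

\begin{document}

\title{A two-point proof of the warped product splitting theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wylie showed that a complete manifold containing a line is a warped product over $\R$ if it is $CD(0,1)$ for a potential that is bounded above. We give a short proof based on the first and second variation of arclength. One maximum principle argument, applied to a function of two points, produces a line through every point, shows that these lines vary smoothly, and determines the rate at which they spread. Neither elliptic regularity nor the equality case of a Bochner inequality is needed.
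\end{abstract}

\maketitle

\section{Introduction}

Cheeger and Gromoll \cite{CG} proved that a complete manifold with $\Ric\geq 0$ is an isometric product $\R\times L$ as soon as it contains a \emph{line}, that is, a geodesic defined on $\R$ all of whose segments are minimizing. Under a weaker curvature hypothesis one may get only a \emph{warped product over $\R$}, which is a metric $dr^2+u(r)^2g_L$ on $\R\times L$. The hypothesis we are concerned with is the following. Throughout, manifolds are connected, without boundary, and of dimension $n\geq2$.

\begin{definition}
For a smooth function $f$ on $(M^n,g)$ and $N\neq n$, put
\[ \Ric_f^N=\Ric+\Hess f-\frac{df\otimes df}{N-n}. \]
The triple $(M,g,f)$ is called $CD(0,N)$ when $\Ric_f^N\geq0$.
\end{definition}

Lichnerowicz \cite{Li} extended the isometric splitting to $CD(0,\infty)$ with $f$ bounded, and Fang, Li and Zhang \cite{FLZ} showed that an upper bound on $f$ is enough. Wylie \cite{W17} found that warping can occur at $N=1$, and that nothing worse can. Our purpose is to give a simpler proof of his theorem and its corollary.

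\begin{theorem}[{\cite[Theorem 1.2]{W17}}]\label{thm:main}
Let $(M,g)$ be complete and contain a line. If $(M,g,f)$ is $CD(0,1)$ and $f$ is bounded above, then $(M,g)$ is a warped product over $\R$. More precisely, $M=\R\times L$ with
\begin{equation}\label{eq:split}
g=dr^2+e^{\frac{2\phi(r)}{n-1}}g_L,\qquad f=\phi(r)+f_L,
\end{equation}
where $g_L$ is a metric and $f_L$ a function on $L$.
\end{theorem}

\begin{corollary}[{\cite[Corollary 1.3]{W17}}]\label{cor:main}
If in addition $(M,g,f)$ is $CD(0,N)$ for some $N<1$, then $\phi$ is constant. Thus $g$ is a product metric and $f$ does not depend on $r$.
\end{corollary}

\begin{remark}
The same argument gives the most general form of the theorem in \cite{W17}, where the bound on $f$ is relaxed to an integral condition and $\nabla f$ may be any vector field. This is explained in Section~\ref{sec:fields}.
\end{remark}

The proof in \cite{W17} has the classical structure. A weighted Bochner inequality gives a Laplacian comparison theorem, and asymptotic rays turn this into barrier inequalities for the two Busemann functions $b^\pm$ of the line. Calabi's maximum principle \cite{Ca} then gives $b^++b^-=0$. Two further steps remain: elliptic regularity shows that $b^\pm$ are smooth, and the equality case of the Bochner inequality determines their Hessians. For $\Ric\geq0$, Eschenburg and Heintze \cite{EH} replaced the regularity theory by a limiting argument for the Hessians of the barriers, again carried out after the maximum principle. Recent relatives of Theorem~\ref{thm:main}, such as those in \cite{CFMR,AM,SWZ}, are also proved by first producing a harmonic Busemann function and then using a Bochner formula.

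We let the maximum principle do the work of these two further steps as well. In place of the excess $b^++b^-$ we use
\[ F(x,y)=b^-(x)+d(x,y)+b^+(y), \]
the extra length needed to travel between the two ends of the line by way of $x$ and then $y$. One second variation computation and one Hopf barrier show that a zero of $F$ stays a zero when $x$ is moved in any direction and $y$ follows in parallel, at $e^{(f(y)-f(x))/(n-1)}$ times the speed. Because $x$ is free to move, every point lies on a line. Because $y$ follows by a smooth ordinary differential equation, the lines vary smoothly. The ratio of the two speeds is the warping factor. We prove the barrier argument in full, and quote only textbook facts about geodesics, flows and curvature.

The ingredients have earlier sources. Moving two points in parallel is familiar from the couplings of Kendall \cite{Ke} and Cranston \cite{Cr}, and from two-point estimates such as \cite{AC}. The propagation of zeros along vector fields is Bony's maximum principle \cite{Bo}. It was used for rigidity by Brendle and Schoen \cite{BS}, and applied to a two-point function in Brendle's proof of the Lawson conjecture \cite{Br}. The weight $e^{f/(n-1)}$ comes from \cite{W17}, and variation fields rescaled by such a weight appear in \cite{W15,SWZ}. The passage from twisted to warped products in Section~\ref{sec:twisted} is Wylie's observation, with a shorter computation. What is new, to our knowledge even for constant $f$, is the use of $F$ to obtain smoothness and rigidity directly from the maximum principle.

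\section{From twisted products to warped products}\label{sec:twisted}

We first identify the equation that implies the splitting. Set $v=e^{f/(n-1)}$, so that
\begin{equation}\label{eq:ric}
\Ric_f^1=\Ric+(n-1)\frac{\Hess v}{v}.
\end{equation}

\begin{proposition}\label{prop:warped}
Let $(M,g,f)$ be complete and $CD(0,1)$. Suppose that $r$ is a smooth function with $|\nabla r|=1$ and
\begin{equation}\label{eq:hess}
\Hess r=\lambda\,(g-dr^2),\qquad \lambda=\frac{\langle\nabla v,\nabla r\rangle}{v}.
\end{equation}
Then \eqref{eq:split} holds, and $\Ric_f^1(\nabla r,\nabla r)=0$.
\end{proposition}

\begin{proof}
The flow of $\nabla r$ is complete and identifies $M$ with $\R\times L$, where $L=r^{-1}(0)$. In particular $L$ is connected. In these coordinates
\begin{equation}\label{eq:twisted}
g=dr^2+g_r,\qquad \partial_rg_r=2\lambda g_r .
\end{equation}
So $g_r$ is conformal to $g_0$, which is what it means for $g$ to be a \emph{twisted product}. Since also $\partial_rf=(n-1)\lambda$, we obtain \eqref{eq:split} with $\phi=(n-1)\int_0^r\lambda$ once we know that $\lambda$ depends only on $r$.

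From \eqref{eq:hess} and the Ricci identity,
\begin{align*}
\Ric(\nabla r,\cdot)&=\operatorname{div}\Hess r-d\Delta r
 =-(n-2)\,d\lambda-\big(\partial_r\lambda+(n-1)\lambda^2\big)\,dr,\\
\Hess v(\nabla r,\cdot)&=d(\lambda v)-\Hess r(\nabla v,\cdot)=v\,(d\lambda+\lambda^2dr).
\end{align*}
Hence $\Ric_f^1(\nabla r,\cdot)=d\lambda-(\partial_r\lambda)\,dr$, and this vanishes on $\nabla r$. A null vector of a semidefinite form lies in its kernel, so $d\lambda=(\partial_r\lambda)\,dr$, as required.
\end{proof}

\section{Proof of the splitting theorem}\label{sec:proof}

In this section $(M,g,f)$ satisfies the hypotheses of Theorem~\ref{thm:main}. After subtracting a constant from $f$ we have $v\leq1$.

Let $\Omega\subset M\times M$ be the open set of pairs $(x,y)$ such that $y\neq x$ and $y$ is not a cut point of $x$. On $\Omega$ the distance is smooth, and so is the parallel transport $P_{xy}$ along the minimizing geodesic from $x$ to $y$. For $(x,y)\in\Omega$ and $E\in T_xM$, put
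\[ \widehat E=\big(v(x)E,\ v(y)P_{xy}E\big)\in T_{(x,y)}(M\times M). \]
A vector field $Y$ on an open subset of $M$ thus has a smooth lift $\widehat Y$ to the part of $\Omega$ where $x$ lies in that subset. For a smooth function $\psi$ on an open subset of $\Omega$, define
\[ \hD\psi=\sum_{i=1}^n\Hess\psi(\widehat E_i,\widehat E_i)-d\psi\big((v^2\nabla f)(x),(v^2\nabla f)(y)\big). \]
Here the Hessian is that of the product metric, and $E_1,\dots,E_n$ is an orthonormal basis of $T_xM$, whose choice does not matter.

The first lemma is a two-point form of Laplacian comparison. It is the only place in this section where curvature enters.

\begin{lemma}\label{lem:variation}
Let $p,q\in M$, and suppose that
\[ d(p,x)+d(x,y)+d(y,q)-\psi(x,y) \]
has a local minimum at a point $(x,y)\in\Omega$ with $x\neq p$ and $y\neq q$. Then at that point
\[ \hD\psi\leq\frac{n-1}{d(p,x)}+\frac{n-1}{d(y,q)}. \]
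\end{lemma}

\begin{proof}
Let $\sigma$ be a unit speed broken geodesic made of minimizing segments from $p$ to $x$, from $x$ to $y$, and from $y$ to $q$. Let $V$ be a continuous field along $\sigma$ that is smooth on each segment and zero at $p$ and $q$. Denote by $\ell(s)$ the length of the curve $\exp(sV)$ and by $z(s)\in\Omega$ its pair of corners. Then $z(s)$ is a geodesic of $M\times M$, and $\ell(s)-\psi(z(s))$ has a local minimum at $s=0$. The values of $V$ at the corners are arbitrary, so the first variation formula gives
\begin{equation}\label{eq:first}
d\psi(A,B)=\langle A,\xi_x\rangle+\langle B,\xi_y\rangle ,
\end{equation}
where $\xi_x$ and $\xi_y$ are the incoming minus the outgoing velocity of $\sigma$ at the two corners.

Extend $E_1,\dots,E_n$ by parallel transport along all of $\sigma$. Let $\eta$ be $0$ at $p$ and $q$, equal to $1$ on the middle segment, and linear on the outer two. For $V=\eta vE_i$ we have $z'(0)=\widehat E_i$, and therefore $\Hess\psi(\widehat E_i,\widehat E_i)\leq\ell''(0)$. The second variation formula has no boundary terms, since the curves $s\mapsto\exp(sV(t))$ are geodesics. It reads
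\[ \ell''(0)=\int_\sigma\big((\eta v)'\big)^2\big(1-\langle E_i,\dot\sigma\rangle^2\big)-\eta^2v^2\langle R(E_i,\dot\sigma)\dot\sigma,E_i\rangle . \]
By \eqref{eq:ric}, $-v\,\Ric(\dot\sigma,\dot\sigma)\leq(n-1)v''$ on each segment. Summing over $i$ gives
\begin{align*}
\sum_{i=1}^n\Hess\psi(\widehat E_i,\widehat E_i)
&\leq(n-1)\int_\sigma\big((\eta v)'\big)^2+\eta^2vv''\\
&=(n-1)\int_\sigma(\eta')^2v^2+(n-1)\int_\sigma(\eta^2vv')' .
\end{align*}
Since $(n-1)vv'=\langle v^2\nabla f,\dot\sigma\rangle$, integrating segment by segment turns the last term into $\langle v^2\nabla f,\xi_x\rangle+\langle v^2\nabla f,\xi_y\rangle$. By \eqref{eq:first}, this is the term subtracted in the definition of $\hD\psi$. Thus
\begin{equation}\label{eq:energy}
\hD\psi\leq(n-1)\int_\sigma(\eta')^2v^2,
\end{equation}
and the lemma follows from $v\leq1$.
\end{proof}

Now let $\gamma$ be the line, with unit speed. By the triangle inequality, $d(x,\gamma(\pm T))-T$ is nonincreasing in $T>0$ and bounded below. The limits $b^\pm(x)$ as $T\to\infty$ are the Busemann functions. They are $1$-Lipschitz, and $b^++b^-\geq0$ with equality on $\gamma$. The functions
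\[ F_T(x,y)=d(\gamma(-T),x)+d(x,y)+d(y,\gamma(T))-2T \]
decrease pointwise to
\begin{equation}\label{eq:F}
F(x,y)=b^-(x)+d(x,y)+b^+(y)\ \geq\ b^-(x)+b^+(x)\ \geq\ 0 .
\end{equation}
Put $Z=\{z\in\Omega:F(z)=0\}$. The second lemma is the maximum principle of Hopf and Bony in the form we need.

\begin{lemma}\label{lem:flow}
Let $Y$ be a nowhere zero smooth vector field on an open subset of $M$. An integral curve of $\widehat Y$ that meets $Z$ is contained in $Z$.
\end{lemma}

\begin{proof}
The set of times at which the curve lies in $Z$ is closed, so it suffices to show that it is open. Around a point $z_0\in Z$ of the curve choose coordinates $(s,u)\in\R\times\R^{2n-1}$, with $|s|,|u|<\delta$, in which $z_0=(0,0)$ and $\widehat Y=\partial_s$. Suppose that $F(a,0)>0$ for some $|a|<\delta$. Replacing $Y$ by $-Y$ if necessary, we may assume $a>0$. Set
\[ \rho=a+s-k|u|^2,\qquad K=\{\rho\geq0,\ s\leq a\}. \]
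On $K$ we have $|s|\leq a$ and $|u|^2\leq2a/k$. Fix $k$ so large that $K$ is compact and $F>0$ on $K\cap\{s=a\}$. Since $d\rho(\widehat Y)=1$, the continuous function $\sum_id\rho(\widehat E_i)^2$ is positive on $K$. Hence, for a large constant $c$,
\[ \hD e^{c\rho}=c\,e^{c\rho}\Big(c\sum_id\rho(\widehat E_i)^2+\hD\rho\Big)>0\quad\text{on }K. \]

Let $\psi=\varepsilon(e^{c\rho}-1)$, with $\varepsilon>0$ so small that $\psi\leq F$ on $K\cap\{s=a\}$. On the rest of $\partial K$ we have $\psi=0$. So $F_T-\psi\geq F-\psi\geq0$ on $\partial K$, whereas $F_T(z_0)\to0<\psi(z_0)$. For large $T$, the minimum of $F_T-\psi$ over $K$ is therefore attained at an interior point. Lemma~\ref{lem:variation}, with $p=\gamma(-T)$ and $q=\gamma(T)$, gives
\[ 0<\min_K\hD\psi\leq\frac{2(n-1)}{T-C}, \]
where $C$ bounds $d(\gamma(0),x)$ and $d(\gamma(0),y)$ for $(x,y)\in K$. Letting $T\to\infty$ gives a contradiction.
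\end{proof}

The splitting can now be read off from Lemma~\ref{lem:flow}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each $x\in M$, fix $t>0$ smaller than the injectivity radius at $x$. There are points $x^\pm$ with
\begin{equation}\label{eq:step}
d(x,x^\pm)=t,\qquad b^\pm(x^\pm)=b^\pm(x)-t .
\end{equation}
Indeed, the point $x_T$ at distance $t$ from $x$ on a minimizing geodesic to $\gamma(\pm T)$ satisfies $b^\pm(x_T)\leq d(x,\gamma(\pm T))-T-t$. Take a limit point of the $x_T$ and use that $b^\pm$ is $1$-Lipschitz.

\smallskip
\emph{Step 1: $b^++b^-=0$.}
The zero set of $b^++b^-$ is closed and nonempty. If $x_0$ belongs to it, then $(x_0,x_0^+)\in Z$ by \eqref{eq:step}. Choose coordinates on $M$ centered at $x_0$, with coordinate fields $\partial_1,\dots,\partial_n$. The lift of $\partial_j/v$ has first component $\partial_j$. Given $x$ near $x_0$ with coordinates $(s_1,\dots,s_n)$, start at $(x_0,x_0^+)$ and follow the lift of $\partial_j/v$ for time $s_j$, for $j=1,\dots,n$ in turn. We arrive at a point $(x,\Psi(x))$, where $\Psi$ is smooth, and by Lemma~\ref{lem:flow}
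\begin{equation}\label{eq:section}
(x,\Psi(x))\in Z\quad\text{for all $x$ near $x_0$}.
\end{equation}
By \eqref{eq:F}, $b^++b^-$ vanishes near $x_0$. Its zero set is thus open, and so it is all of $M$. Write $r=b^-=-b^+$. Then $Z$ consists of the pairs in $\Omega$ with $r(y)-r(x)=d(x,y)$.

\smallskip
\emph{Step 2: $r$ is smooth and $|\nabla r|=1$.}
Let $(x,y)\in Z$. Since $r$ is $1$-Lipschitz,
\[ r(y)-d(\cdot,y)\ \leq\ r\ \leq\ r(x^-)+d(\cdot,x^-). \]
Both bounds are smooth near $x$ and equal $r(x)$ at $x$. Hence $r$ is differentiable at $x$, and
\begin{equation}\label{eq:grad}
\nabla r(x)=\frac{\exp_x^{-1}(y)}{d(x,y)} .
\end{equation}
By Step 1, \eqref{eq:section} is available near every point. Taking $y=\Psi(x)$ in \eqref{eq:grad} shows that $\nabla r$ is a smooth unit vector field.

Let $\Phi_t$ be its flow. The orbits have unit speed and $r$ increases along them at unit rate, so they are lines. In particular $(x,\Phi_t(x))\in Z$ for all $t>0$. Conversely, \eqref{eq:grad} shows that every point of $Z$ has this form.

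\smallskip
\emph{Step 3: $r$ satisfies \eqref{eq:hess}.}
Fix $x\in M$, $t>0$, and a nonzero $E\in T_xM$ orthogonal to $\nabla r$. Put $y=\Phi_t(x)$. Extend $E/v(x)$ to a vector field $Y$ near $x$, and let $(x_s,y_s)$ be the integral curve of $\widehat Y$ starting at $(x,y)$. By Lemma~\ref{lem:flow} it stays in $Z$, so
\[ y_s=\Phi_{\tau(s)}(x_s),\qquad \tau(s)=r(y_s)-r(x_s). \]
The initial velocities of $x_s$ and $y_s$ are $E$ and $\frac{v(y)}{v(x)}P_{xy}E$. Both are orthogonal to $\nabla r$, because $\nabla r$ is parallel along its orbits. So $\tau'(0)=0$, and differentiating at $s=0$ gives
\[ d\Phi_t(E)=\frac{v(\Phi_t(x))}{v(x)}\,P_{x\,\Phi_t(x)}E . \]
Taking the covariant derivative in $t$ and letting $t\to0$, we find $\nabla_E\nabla r=\lambda E$, with $\lambda$ as in \eqref{eq:hess}. Together with $\nabla_{\nabla r}\nabla r=0$ this is \eqref{eq:hess}, and Proposition~\ref{prop:warped} completes the proof.
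\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For $N<1$ we have $\Ric_f^1=\Ric_f^N+\kappa\,df\otimes df$ with $\kappa=\frac1{n-1}-\frac1{n-N}>0$. By Proposition~\ref{prop:warped}, $0=\Ric_f^1(\nabla r,\nabla r)\geq\kappa(\phi')^2$.
\end{proof}

\section{Unbounded potentials and non-gradient fields}\label{sec:fields}

For a smooth vector field $X$ with dual one-form $X^\flat$, let
\[ \Ric_X^1=\Ric+\tfrac12L_Xg+\frac{X^\flat\otimes X^\flat}{n-1}. \]
Along a unit speed broken geodesic $\sigma$ put
\[ v_\sigma(t)=\exp\Big(\frac1{n-1}\int_0^t\langle X,\dot\sigma\rangle\Big),\qquad I(\sigma)=\int_\sigma v_\sigma^{-2}. \]
The $X$-completeness condition of \cite[Section 6]{W17} implies that $I(\sigma)=\infty$ for every ray $\sigma$. The next statement therefore contains \cite[Theorem 6.3]{W17}.

\begin{theorem}
Let $(M,g)$ be complete and contain a line. Assume that $\Ric_X^1\geq0$ and that $I(\sigma)=\infty$ for every ray $\sigma$. Then $g$ is a twisted product over $\R$. If $X=\nabla f$, then \eqref{eq:split} holds.
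\end{theorem}

\begin{proof}
We list the changes to Section~\ref{sec:proof}. For $(x,y)\in\Omega$, let $\mu(x,y)$ be the final value of $v_\sigma$ on the minimizing geodesic $\sigma$ from $x$ to $y$. This is a smooth function on $\Omega$. Redefine
\[ \widehat E=(E,\mu P_{xy}E),\qquad \hD\psi=\sum_i\Hess\psi(\widehat E_i,\widehat E_i)-d\psi\big(X(x),\mu^2X(y)\big). \]
In the proof of Lemma~\ref{lem:variation}, parametrize $\sigma$ so that its first corner $x$ occurs at time $0$, and take $v=v_\sigma$. On each segment,
\[ (n-1)v'=v\langle X,\dot\sigma\rangle,\qquad (n-1)v''+v\,\Ric(\dot\sigma,\dot\sigma)=v\,\Ric_X^1(\dot\sigma,\dot\sigma)\geq0 . \]
These are the only properties of $v$ used to derive \eqref{eq:energy}, and that derivation allows $\eta$ to be any smooth interpolation on the outer segments. Choosing $\eta'$ proportional to $v^{-2}$ on each of them gives
\[ \hD\psi\leq(n-1)\Big(\frac1{I(\alpha)}+\frac{\mu^2}{I(\beta)}\Big), \]
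where $\alpha$ runs from $x$ to $p$ and $\beta$ from $y$ to $q$.

In Lemma~\ref{lem:flow}, the segments $\alpha$ and $\beta$ start in a fixed compact set and their lengths tend to infinity. Every sequence of such segments subconverges to a ray, so $I(\alpha),I(\beta)\to\infty$ by Fatou's lemma. This gives the same contradiction as before.

Steps 1--3, with $1$ and $\mu(x,y)$ in place of $v(x)$ and $v(y)$, now yield a smooth function $r$ with $|\nabla r|=1$ and $\Hess r=\lambda(g-dr^2)$, where $\lambda=\langle X,\nabla r\rangle/(n-1)$. As in \eqref{eq:twisted}, $g$ is a twisted product. If $X=\nabla f$, then Proposition~\ref{prop:warped} applies, since it assumes no bound on $f$.
\end{proof}

\end{document}
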